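\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{\partial}

\title[Embedded eigenvalues of waveguides with corners]{Embedded eigenvalues of plane waveguides with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirichlet Laplacian on a V-shaped strip of constant width and look for eigenvalues inside its continuous spectrum. We prove that the set of opening angles for which they exist is countably infinite. Below any given energy, only finitely many of them occur for angles larger than $\eps$, and their number obeys a Weyl law of order $\eps^{-2}$ with an explicit constant. All but $o(\eps^{-2})$ of them lie between $9/4$ and $4$ times the bottom of the continuous spectrum. We also prove that the L-shaped guide has no embedded eigenvalue at any energy.
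\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivations}
In the simplest model, waves in a quantum wire or between two conducting plates are governed by the Dirichlet Laplacian on a strip. A square integrable eigenfunction is a wave which never leaves the device, and a basic task of the theory is to find all such bound states. They are of two kinds.

Those below the continuous spectrum are accessible to the min-max principle. They are created by a smooth bend \cite{DE} and by a corner \cite{ESS,ABGM}. For V-shaped strips, called broken guides, they are finite in number \cite{DLR}, and this number is studied in \cite{NS,Pan}. Dauge and Raymond \cite{DR} obtained complete expansions of the lowest ones as the opening tends to $0$.

Those of the second kind are embedded in the continuous spectrum. The classical examples rely on a symmetry which decouples them from the propagating waves \cite{ELV,BEPS}. Without such a protection they are unstable \cite{APV} and require a fine tuning, in which two resonances interfere \cite{FW}. Such tunings have been computed numerically for obstacles \cite{MM} and for circular bends \cite{OM}. They have been carried out rigorously by designing a perturbation of the wall \cite{Naz} or by attaching a long side branch \cite{CP}. The broken guide leaves no room for design: it has one parameter, and its symmetry decouples nothing. We know of no earlier result which decides whether it has embedded eigenvalues.

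The opposite question, whether embedded eigenvalues are absent for a generic shape, is well known on hyperbolic surfaces with cusps, where it was raised by Phillips and Sarnak \cite{PS}. Hillairet and Judge \cite{HJ} answered it for hyperbolic triangles with one cusp. In this paper we answer both questions for broken guides.

\subsection{The Dirichlet Laplacian on the broken guide}
\subsubsection{Basic properties}
For $\theta\in(0,\frac\pi2)$, the broken guide of width $\pi$ and half opening $\theta$ is
\[
\Omega_\theta=\Big\{(x_1,x_2)\in\R^2:\ x_1\tan\theta<|x_2|<\Big(x_1+\frac{\pi}{\sin\theta}\Big)\tan\theta\Big\}.
\]
Let $\Delta_\theta$ be the positive Dirichlet Laplacian on $\Omega_\theta$. Its essential spectrum is $[1,\infty)$, with thresholds $n^2$, $n\ge1$. Like every Dirichlet Laplacian on a domain with straight cylindrical ends, it has no singular continuous spectrum \cite{Ly}. We study the set
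\[
\E=\big\{(\theta,\la)\in(0,\tfrac\pi2)\times[1,\infty):\ \la\text{ is an eigenvalue of }\Delta_\theta\big\}
\]
and its counting function
\[
N(\eps,\Lambda)=\#\{(\theta,\la)\in\E:\ \theta\ge\eps,\ \la\le\Lambda\}.
\]

\subsubsection{Statement of the main results}
For $j\ge1$ we set $\mu_j=j-\frac12$ and
\[
F_j(\la)=\sqrt{\la-\mu_j^2}-\mu_j\arccos\frac{\mu_j}{\sqrt\la}\quad\text{for }\la\ge\mu_j^2,
\]
with $F_j(\la)=0$ for $\la\le\mu_j^2$. The function $W=F_1F_2'-F_2F_1'$ vanishes for $\la\le\frac94$ and is positive for $\la>\frac94$, see Section \ref{S:labels}.

\begin{theorem}\label{T:main}
Let $\Lambda\ge1$.

{\em (i)} For every $\eps>0$, the number $N(\eps,\Lambda)$ is finite.

{\em (ii)} As $\eps\to0$,
\[
N(\eps,\Lambda)=\frac{c(\Lambda)}{\eps^2}+o(\eps^{-2}),\qquad c(\Lambda)=\frac12\int_1^{\min(\Lambda,4)}W(\la)\,d\la .
\]
If $\Lambda\le\frac{25}4$, the remainder is $\OO(\eps^{-1})$.
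\end{theorem}

Numerically, $c(4)\approx0.105$. The following consequence is immediate.

\begin{cor}
The set of angles $\theta$ for which $\Delta_\theta$ has an embedded eigenvalue is countably infinite. For every other angle the spectrum in $[1,\infty)$ is purely absolutely continuous. Every point of $[\frac94,4]$ is a limit of embedded eigenvalues as $\theta\to0$.
\end{cor}

For small angles we can locate the points of $\E$. For $j\le n+1$ and $\mu_{n+1}^2\le\la<(n+1)^2$, let
\[
\delta_j(\la)=\frac14+\frac1\pi\sum_{m>n}\Bigg(\arctan\sqrt{\frac{\la-\mu_j^2}{m^2-\la}}-\arctan\sqrt{\frac{\la-\mu_j^2}{\mu_{m+1}^2-\la}}\Bigg).
\]
We write $z_{\mathsf A}(k)$ for the $k$-th zero of $x\mapsto\mathsf{Ai}(-x)$.

\begin{theorem}\label{T:loc}
For each $n\ge1$ there is $\theta_n>0$ such that, for $\theta<\theta_n$:

{\em (i)} $\Delta_\theta$ has no eigenvalue in $[n^2,(n+\frac12)^2]$.

{\em (ii)} Any eigenvalue $\la\in((n+\frac12)^2,(n+1)^2)$ is simple, and there are positive integers $k_1,\dots,k_{n+1}$ such that
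\begin{equation}\label{E:BS}
\frac{F_j(\la)}\theta+\delta_j(\la)=k_j+\OO(\theta),\qquad 1\le j\le n+1,
\end{equation}
uniformly for $\la$ bounded away from $(n+\frac12)^2$. For given $n$, the pair $(k_1,k_2)$ determines $(\theta,\la)$.

Moreover, for every $k\ge1$ there is a sequence $(\theta^{(l)},\la^{(l)})\in\E$ such that, as $l\to\infty$,
\begin{equation}\label{E:Airy}
\theta^{(l)}\sim\frac{F_1(\frac94)}{l},\qquad
\la^{(l)}=\frac94\Big(1+z_{\mathsf A}(k)\Big(\frac{4\theta^{(l)}}{3\pi}\Big)^{2/3}\Big)+\OO(\theta^{(l)}).
\end{equation}
\end{theorem}

A countability statement does not exhibit any regular angle. The most classical one can be treated at all energies.

\begin{theorem}\label{T:L}
The L-shaped guide $\Omega_{\pi/4}$ has no embedded eigenvalue.
\end{theorem}

\subsection{Related questions}
The eigenvalues of \cite{DR} belong to the first transverse mode of the triangular tip and behave like $\frac14(1+z_{\mathsf A}(k)(4\theta/\pi)^{2/3})$. Their analogues for the second mode lie in the continuous spectrum. Formula \eqref{E:Airy} shows that each of them is a true eigenvalue along a sequence of angles. System \eqref{E:BS} explains the role of the interval $(\frac94,4)$: only there does the number of equations equal the number of unknowns $(\theta,\la)$.

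We borrow two ideas. The limit problem at the inner corner is solved by the residue calculus of diffraction theory \cite{ML}. To exclude curves in $\E$, we use a pseudo-Laplacian in the sense of \cite{CdV} and follow an analytic branch down to a degenerate shape, which is the strategy of \cite{HJ}. The new ingredient, which gives both existence and generic absence, is an \emph{exact} system of quantization conditions (Theorem \ref{T:quant}).

\subsection{Organization of the paper}
In Section \ref{2} we pass to a half-guide and state the quantization conditions. Section \ref{3} treats the limit junction, and Section \ref{4} proves the conditions. Finiteness is established in Section \ref{5}, and the Weyl law and Theorem \ref{T:loc} in Section \ref{6}. Section \ref{7} deals with the L-shaped guide and lists what remains open.

\section{Reductions}\label{2}

\subsection{The half-guide}
The upper half of $\Omega_\theta$ is congruent to
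\[
H_\theta=\{(x,y):\ 0<y<\pi,\ x>(y-\pi)\cot\theta\}.
\]
Its boundary consists of two horizontal walls and an oblique side. This side has length $R=\pi/\sin\theta$ and joins $\mathbf o=(-\pi\cot\theta,0)$ to the inner corner $\mathbf c=(0,\pi)$. We call $\{x>0\}$ the \emph{arm}.

\begin{lem}\label{L:odd}
Every eigenfunction of $\Delta_\theta$ is even in $x_2$.
\end{lem}

\begin{proof}
This is Rellich's argument \cite{Re}. An odd eigenfunction gives a Dirichlet eigenfunction $u$ of the convex domain $H_\theta$, so $u\in H^2(H_\theta)$. Multiplying the equation by $\dr_xu$ gives $\int_{\dr H_\theta}|\dr_{\mathbf n}u|^2\,\mathbf n_x=0$. Since $\mathbf n_x$ vanishes on the walls and equals $-\sin\theta$ on the oblique side, $u$ has zero Cauchy data on this side. Hence $u=0$.
\end{proof}

It thus suffices to study the \emph{mixed problem} on $H_\theta$, with the Dirichlet condition on the walls and the Neumann condition on the oblique side. Its eigenvalues are at least $\frac14$, by the Poincar\'e inequality on vertical segments.

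\subsection{Transverse modes}
We use two orthonormal bases of $L^2(0,\pi)$,
\[
\phi_m(y)=\sqrt{2/\pi}\,\sin my,\qquad \psi_j(y)=\sqrt{2/\pi}\,\sin\mu_jy,
\]
and we set $\kappa_m=\sqrt{m^2-\la}$ and $p_j=\sqrt{\mu_j^2-\la}$. Integration by parts gives
\begin{equation}\label{E:overlap}
\langle\phi_m,\psi_j\rangle=\frac{\phi_m'(\pi)\psi_j(\pi)}{\mu_j^2-m^2}=\frac{\phi_m'(\pi)\psi_j(\pi)}{p_j^2-\kappa_m^2}.
\end{equation}

Fix $n\ge1$. All constants below may depend on $n$. Let $\E_n$ be the set of pairs $(\theta,\la)$, with $\la<(n+1)^2$, for which the mixed problem has an eigenfunction whose components along $\phi_1,\dots,\phi_n$ vanish in the arm. If $m^2\le\la$, the equation $b''=(m^2-\la)b$ has no nonzero solution in $L^2(\R_+)$. Therefore
\[
\E\ \text{and}\ \E_n\ \text{coincide in the window}\ n^2\le\la<(n+1)^2.
\]
It is useful to allow $\la<n^2$ in the definition of $\E_n$. We often replace $\la$ by the parameter
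\[
\kappa=\kappa_{n+1},\qquad \la=(n+1)^2-\kappa^2.
\]

\subsection{Exact quantization conditions}
For $1\le j\le n+1$ and $\kappa\in[0,n+1]$ let
\begin{equation}\label{E:X0}
X_j^0(\kappa)=\sum_{m>n}\int_{\kappa_m}^{p_{m+1}}\frac{d\sigma}{\sigma^2+\la-\mu_j^2}.
\end{equation}
The denominators are at least $m^2-\mu_j^2>0$, so $X_j^0$ is analytic on $[0,n+1]$. Apart from the lower limit in the first term, it depends on $\kappa$ only through $\kappa^2$. Hence
\begin{equation}\label{E:dX0}
\dr_\kappa X_j^0(0)=-\frac1{(n+1)^2-\mu_j^2}.
\end{equation}
We set $\nu_j=\pi\mu_j/\theta$ and $\rho=\theta/\sin\theta$.

\begin{theorem}\label{T:quant}
There are $\theta_n>0$ and real analytic functions $X_1,\dots,X_{n+1}$ of $(\theta,\kappa)\in(0,\theta_n)\times[0,n+1]$, satisfying uniformly
\begin{equation}\label{E:Xest}
X_j=X_j^0+\OO(\theta),\qquad \dr_\kappa X_j=\dr_\kappa X_j^0+\OO(\theta),\qquad \dr_\theta X_j=\OO(1),
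\end{equation}
with the following property. For $\theta<\theta_n$ and $\frac14\le\la<(n+1)^2$, the pair $(\theta,\la)$ belongs to $\E_n$ if and only if
\begin{equation}\label{E:quant}
J_{\nu_j}\big(\sqrt\la\,R\,e^{\theta X_j/\pi}\big)=0\qquad\text{for all }j=1,\dots,n+1.
\end{equation}
The corresponding eigenfunction is then unique up to a factor.
\end{theorem}

\subsection{The Bessel functions and their zeros}
Let $z_k(\nu)>\nu$ be the $k$-th positive zero of $J_\nu$. Let $F(s)=\sqrt{s^2-1}-\arccos(1/s)$ for $s\ge1$ and $F(s)=0$ for $s\le1$. This function is $1$-Lipschitz, and $F_j(\la)=\mu_jF(\sqrt\la/\mu_j)$. We need three classical facts \cite[\S10.21 and \S9.9]{DLMF}. For fixed $k$, as $\nu\to\infty$,
\begin{equation}\label{E:B1}
z_k(\nu)=\nu+z_{\mathsf A}(k)(\nu/2)^{1/3}+\OO(\nu^{-1/3}).
\end{equation}
Olver's uniform expansion and the asymptotics of $z_{\mathsf A}(k)$ give, uniformly in $k\ge1$ and large $\nu$,
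\begin{equation}\label{E:B2}
\frac\nu\pi F\Big(\frac{z_k(\nu)}\nu\Big)=k-\frac14+\OO\Big(\frac1k+\frac1\nu\Big).
\end{equation}
Finally, Watson's formula reads $z_k'=2z_k\int_0^\infty K_0(2z_k\sinh t)e^{-2\nu t}dt$. Put $\sigma_k(\nu)=\log(z_k(\nu)/\nu)>0$ and substitute $t=\tau/\nu$. By dominated convergence,
\begin{equation}\label{E:B3}
\nu\sigma_k'(\nu)=-\beta(\sigma_k(\nu))+o(1),\qquad \beta(\sigma)=1-2\int_0^\infty K_0(2e^\sigma\tau)e^{-2\tau}d\tau,
\end{equation}
as $\nu\to\infty$, uniformly in $k$ as long as $\sigma_k(\nu)$ stays bounded. The function $\beta$ is continuous and strictly increasing, and $\beta(0)=0$.

\section{The limit junction}\label{3}
Near $\mathbf c$, the half-guide tends as $\theta\to0$ to the strip $\Sigma=\R\times(0,\pi)$. The limit conditions are Neumann on $\{y=\pi,\,x<0\}$ and Dirichlet on the rest of $\dr\Sigma$. For a function $u$ on $\Sigma$ we write $a_j(x)=\langle u(x,\cdot),\psi_j\rangle$.

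Let $\kappa\in[0,n+1]$. We denote by $\mathcal S(\kappa)$ the space of weak solutions $u\in H^1_{\rm loc}(\overline\Sigma)$ of $-\Delta u=\la u$, with these boundary conditions, such that
\begin{align*}
u(x,y)&=\sum_{m>n}b_me^{-\kappa_mx}\phi_m(y)&&\text{for }x>0,\\
a_j(x)&=a_j(0)e^{p_jx}&&\text{for }x<0\text{ and }j\ge n+2.
\end{align*}
No condition at $-\infty$ is imposed on $a_1,\dots,a_{n+1}$.

\begin{prop}\label{P:junction}
We have $\dim\mathcal S(\kappa)\le1$. If $u\in\mathcal S(\kappa)$ is not zero and $j\le n+1$, the solution of $f''=p_j^2f$ on $\R$ which equals $a_j$ for $x<0$ is not zero, and it vanishes at $x=X_j^0(\kappa)$.
\end{prop}

\begin{proof}
\emph{A meromorphic function.} Separation of variables in polar coordinates around $\mathbf c$ gives $|\nabla u|=\OO(r^{-1/2})$, and $u$ is smooth up to the boundary elsewhere. So each $a_j$ is $C^1$ on $\R$, and $\dr_yu(0,\cdot)\in L^{3/2}(0,\pi)$. By the Hausdorff--Young inequality, the sequence $c_m=b_m\phi_m'(\pi)$ belongs to $\ell^3$. Hence
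\[
G(s)=\sum_{m>n}\frac{c_m}{s+\kappa_m}
\]
is meromorphic on $\C$. Since $\kappa_m=m+\OO(1/m)$, H\"older's inequality shows that $G$ is uniformly bounded on the circles $\gamma_l=\{|s|=l+\frac14\}$, where $l$ is a large integer.

By \eqref{E:overlap}, for $x>0$ we have $a_j(x)=\psi_j(\pi)\sum_mc_me^{-\kappa_mx}/(p_j^2-\kappa_m^2)$. This series and its derivative converge absolutely up to $x=0$. Therefore
\begin{equation}\label{E:aj}
a_j'(0)\pm p_ja_j(0)=\psi_j(\pi)\,G(\pm p_j).
\end{equation}
In particular $G(-p_j)=0$ for all $j\ge n+2$.

\emph{Identification of $G$.} The convergent product
\[
\Pi(s)=\frac{s+p_{n+2}}{s+\kappa_{n+1}}\prod_{m\ge n+2}\frac{1+s/p_{m+1}}{1+s/\kappa_m}
\]
has simple poles at $-\kappa_m$, $m>n$, and simple zeros at $-p_j$, $j\ge n+2$. Thus $G/\Pi$ is entire.

We have $p_{m+1}=m+\frac12+\OO(1/m)$, and $\sum_m m^{-1}|l+\frac14-m|^{-1}\to0$ as $l\to\infty$, as does the same sum with $m+\frac12$ in place of $m$. So on $\gamma_l$ the modulus of $\Pi$ is comparable to that of
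\[
\prod_{m\ge n+2}\frac{1+s/(m+\frac12)}{1+s/m}=\mathrm{const}\cdot\frac{\Gamma(s+n+2)}{\Gamma(s+n+\frac52)}.
\]
By Stirling's formula and the reflection formula, this is comparable to $|s|^{-1/2}$ on $\gamma_l$. Hence $G/\Pi=\OO(|s|^{1/2})$ on these circles, and $G=c\,\Pi$ for a constant $c$. If $c=0$, all $b_m$ vanish and $u=0$ by unique continuation. This proves $\dim\mathcal S(\kappa)\le1$.

\emph{The first $n+1$ modes.} Let $c\ne0$, $j\le n+1$ and $p=p_j$. Either $0\le p<\kappa_{n+1}$, or $p$ is purely imaginary and not zero. In both cases $\pm p$ are neither zeros nor poles of $\Pi$. By \eqref{E:aj},
\[
f(x)=c\,\psi_j(\pi)\,\frac{\Pi(p)e^{px}-\Pi(-p)e^{-px}}{2p},
\]
where the quotient is replaced by its limit $\Pi'(0)+x\Pi(0)$ if $p=0$. So $f\ne0$. For $p\neq0$,
\[
\exp\Big(2p\int_{\kappa_m}^{p_{m+1}}\frac{d\sigma}{\sigma^2-p^2}\Big)=\frac{(p_{m+1}-p)(\kappa_m+p)}{(p_{m+1}+p)(\kappa_m-p)}.
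\]
Multiplying over $m>n$ gives $e^{2pX_j^0}=\Pi(-p)/\Pi(p)$, that is, $f(X_j^0)=0$. For $p=0$, formula \eqref{E:X0} gives $X_j^0=-\Pi'(0)/\Pi(0)$, with the same conclusion.
\end{proof}

\section{Quantization for small angles}\label{4}
This section contains the proof of Theorem \ref{T:quant}.

\subsection{Straightening the half-guide}
For small $\theta$ we map $\Sigma$ onto $H_\theta$ by
\[
\Psi_\theta(x,y)=\begin{cases}
\mathbf o+Re^{\theta x/\pi}\big(\cos\frac{\theta y}\pi,\sin\frac{\theta y}\pi\big)&\text{if }x\le0,\\
(1-x)\Psi_\theta(0,y)+x\,(1,y)&\text{if }0\le x\le1,\\
(x,y)&\text{if }x\ge1.
\end{cases}
\]
Note that $\Psi_\theta(0,\pi)=\mathbf c$, so the boundary conditions become those of Section \ref{3}. On the rectangle $Q=(0,1)\times(0,\pi)$, the map $\Psi_\theta$ is analytic in $\theta$ near $0$ and equals the identity at $\theta=0$. There the form of $-\Delta-\la$ becomes
\[
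\int_Q A_\theta\nabla u\cdot\nabla v-\la D_\theta\,uv,
\]
where $A_\theta$ and $D_\theta$ are analytic in $\theta$, with $A_0=\mathrm{Id}$ and $D_0=1$.

For $x<0$ the map is conformal. The equation separates there into
\begin{equation}\label{E:ODE}
a_j''=\big(\mu_j^2-\la\rho^2e^{2\theta x/\pi}\big)a_j .
\end{equation}
The solutions of finite energy at $-\infty$ are the multiples of $J_{\nu_j}(\sqrt\la Re^{\theta x/\pi})$.

\subsection{Dirichlet-to-Neumann operators}
We let $\kappa$ vary in a small complex neighborhood of $[0,n+1]$, and $\theta$ in a small sector $\{|\theta|<\theta_0,\ |\arg\theta|<\frac\pi4\}$ or $\theta=0$. Then $|\la\rho^2e^{2\theta x/\pi}|\le(n+\frac54)^2$ for $x\le0$.

For $j\ge n+2$, the Lax--Milgram lemma therefore gives a unique solution $f_j\in H^1(\R_-)$ of \eqref{E:ODE} with $f_j(0)=1$. It is holomorphic in the parameters, and bounded in $L^2(\R_-)$ uniformly in $j$. Set $d_j=f_j'(0)$. Computing the Wronskian of $f_j$ and $e^{p_jx}$, we get
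\begin{equation}\label{E:dj}
d_j-p_j=\la\int_{-\infty}^0\big(1-\rho^2e^{2\theta x/\pi}\big)f_j(x)\,e^{p_jx}dx=\OO(|\theta|),
\end{equation}
uniformly in $j$.

Let $V$ be the space of functions in $H^1(Q)$ which vanish for $y=0$ and $y=\pi$. For $v\in V$ write $a_j[v]=\int_0^\pi v(0,y)\psi_j\,dy$ and $b_m[v]=\int_0^\pi v(1,y)\phi_m\,dy$. We introduce the bounded bilinear form
\begin{align*}
q(u,v)={}&\int_Q\big(A_\theta\nabla u\cdot\nabla v-\la D_\theta\,uv\big)\\
&+\sum_{j\ge n+2}d_j\,a_j[u]a_j[v]+\sum_{m>n}\kappa_m\,b_m[u]b_m[v]
\end{align*}
and the operator $T(\theta,\kappa):V\times\C^{n+1}\to V'\times\C^n$,
\[
T(\theta,\kappa)(u,\alpha)=\Big(q(u,\cdot)+\sum_{j\le n+1}\alpha_j\,a_j[\cdot]\,,\ \big(b_m[u]\big)_{m\le n}\Big).
\]
It is holomorphic in the parameters. By \eqref{E:dj}, $\|T(\theta,\kappa)-T(0,\kappa)\|=\OO(|\theta|)$.

For real parameters, a vector $(u,\alpha)$ in the kernel extends to a weak solution on $\Sigma$ as follows. For $x>1$ we take $\sum_{m>n}b_m[u]e^{-\kappa_m(x-1)}\phi_m$. For $x<0$ we take the modes $a_j[u]f_j$ if $j\ge n+2$, and the solutions of \eqref{E:ODE} with Cauchy data $(a_j[u],\alpha_j)$ at $0$ if $j\le n+1$. Conversely, every weak solution of this form gives a vector in the kernel. Two consequences follow.

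\begin{itemize}
\item[(a)] For $\theta=0$, the kernel is identified with $\mathcal S(\kappa)$.
\item[(b)] For $\theta>0$ and $\kappa>0$, the eigenfunctions in the definition of $\E_n$ correspond to the nonzero vectors of the kernel such that, for each $j\le n+1$, $(a_j[u],\alpha_j)$ is the Cauchy data of a multiple of $J_{\nu_j}(\sqrt\la Re^{\theta x/\pi})$.
\end{itemize}
In both statements we use that a mode $\phi_m$ which vanishes for $x>1$ vanishes in the whole arm, by uniqueness for ordinary differential equations.

\subsection{Proof of Theorem \ref{T:quant}}
For $\theta=0$ and real $\kappa$, the form $q$ is the sum of a coercive form and a compact one. So $T(0,\kappa)$ is Fredholm of index $(n+1)-n=1$. By (a) and Proposition \ref{P:junction}, its kernel has dimension exactly $1$, and it is onto.

Fix $\kappa_0\in[0,n+1]$ and a real functional $\ell$ which does not vanish on the kernel of $T(0,\kappa_0)$. The operator $(T,\ell)$ is invertible for $(\theta,\kappa)$ near $(0,\kappa_0)$. There the kernel of $T$ is spanned by $(u,\alpha)=(T,\ell)^{-1}(0,1)$. This vector is holomorphic, real for real parameters, and within $\OO(|\theta|)$ of its value at $\theta=0$.

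For $j\le n+1$ let $f$ be the solution of \eqref{E:ODE} with Cauchy data $(a_j[u],\alpha_j)$. It is entire in $x$, and on bounded sets it is within $\OO(|\theta|)$ of its value at $\theta=0$. By Proposition \ref{P:junction}, the latter has a simple zero at $X_j^0$. Hence $f$ has a unique zero $X_j(\theta,\kappa)$ near $X_j^0(\kappa)$. This zero is holomorphic in the parameters, real when they are real, and equal to $X_j^0+\OO(|\theta|)$. It does not depend on $\ell$, so finitely many choices of $\kappa_0$ define it near all of $[0,n+1]$. Cauchy's inequalities, on discs of fixed radius in $\kappa$ and of radius $\theta/2$ in $\theta$, give \eqref{E:Xest}.

Finally, two nonzero solutions of \eqref{E:ODE} are proportional if and only if they have a common zero. So the condition in (b) is \eqref{E:quant}. The eigenfunction is unique because the kernel is a line. \qed

\section{Finiteness}\label{5}

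\subsection{A pseudo-Laplacian}
Let $h=\tan\theta$. The dilation $x\mapsto hx$ maps $H_\theta$ onto the fixed domain $H=H_{\pi/4}$, and the mixed problem is then given by the form
\[
q_h(u,v)=\int_H h^2\,\dr_xu\,\dr_xv+\dr_yu\,\dr_yv .
\]
Let $V_n$ be the space of functions in $H^1(H)$ which vanish on the walls and whose components along $\phi_1,\dots,\phi_n$ vanish in the arm. The restriction of $q_h$ to $V_n$ defines a self-adjoint operator $\mathcal P(h)$ in the $L^2$ closure of $V_n$. Neumann bracketing at $x=0$ shows that its spectrum below $(n+1)^2$ is discrete.

Choose $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, and set $v_m=\chi(x)\phi_m(y)$. For an eigenpair $(\la,u)$ of $\mathcal P(h)$, define
\[
L_m(u)=q_h(u,v_m)-\la\langle u,v_m\rangle,\qquad 1\le m\le n.
\]
Any test function of the mixed problem is the sum of three terms: an element of $V_n$, a combination of the $v_m$, and a function $\sum_{m\le n}g_m(x)\phi_m(y)$ supported in $x\ge0$. The last one is orthogonal to $u$, in $L^2$ and for $q_h$. Therefore, for $\la<(n+1)^2$, we have $(\theta,\la)\in\E_n$ if and only if the map $L=(L_1,\dots,L_n)$ is not injective on $\ker(\mathcal P(h)-\la)$.

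\subsection{Absence of persistent eigenvalues}

\begin{prop}\label{P:isolated}
The set $\E_n$ has no accumulation point in the region $\{0<\theta<\frac\pi2,\ \la<(n+1)^2\}$.
\end{prop}

\begin{proof}
The operators $\mathcal P(h)$ form a self-adjoint analytic family of type (B) \cite[Ch.~VII]{Ka}. Near an isolated eigenvalue, the spectrum is given by finitely many distinct analytic branches $\la(h)$. Each has an eigenspace $E(h)$ with an orthonormal basis which is analytic in the form norm.

For a normalized vector $u\in E(h)$ we have $\la'(h)=2h\|\dr_xu\|^2\ge0$. So a branch which starts at $h_0$ below $(n+1)^2$ stays in a compact subset of $[0,(n+1)^2)$ as $h$ decreases. If it is defined on $(h_*,h_0]$ with $h_*>0$, its limit at $h_*$ is an isolated eigenvalue of $\mathcal P(h_*)$, and it continues past $h_*$. Hence $\la(h)$ and $E(h)$ extend analytically to $(0,h_0]$.

Suppose that distinct points $(h_i,\la_i)$ of $\E_n$ converge to $(h_0,\la_0)$, with $h_0>0$ and $\la_0<(n+1)^2$. Then $\la_0$ is an isolated eigenvalue of $\mathcal P(h_0)$, so $h_i\ne h_0$ for large $i$. Infinitely many of the points lie on one branch. Distinct branches do not meet for $h\neq h_0$ close to $h_0$, so at these points $E(h_i)$ is the whole eigenspace. Thus the analytic function
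\[
h\mapsto\det\big((L|_{E(h)})^*\,L|_{E(h)}\big)
\]
has zeros accumulating at $h_0$, and it vanishes identically. It follows that $(\theta,\la(\tan\theta))\in\E_n$ for \emph{all} small $\theta$.

We now apply Theorem \ref{T:quant} with $j=1$ and $j=2$, which is allowed since $n\ge1$. There are integers $k_j$ such that
\[
\frac{\sqrt{\la(\tan\theta)}}{\mu_j}\,\rho\,e^{\theta X_j/\pi}=\frac{z_{k_j}(\nu_j)}{\nu_j}.
\]
By continuity, $k_1$ and $k_2$ do not depend on $\theta$. By \eqref{E:B1}, the right-hand side tends to $1$ as $\theta\to0$. So $\la(\tan\theta)$ tends both to $\frac14$ and to $\frac94$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}\,(i)}
It remains to exclude accumulation at a threshold or at $\theta=\frac\pi2$. Put $t=\cot\theta$. Suppose that $\E$ has infinitely many points with $\theta\ge\eps$ in the window $[n^2,(n+1)^2)$. In the variables $(t,\kappa)$, they accumulate at a point $(t_0,\kappa_0)$ with $t_0\ge0$ and $\kappa_0\ge0$.

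For $t$ near $t_0$, the map $(\xi,y)\mapsto(\xi+(1-\xi)(y-\pi)t,\,y)$ sends $Q$ onto $\{(y-\pi)t<x<1,\ 0<y<\pi\}$. Pull back the form of $-\Delta-\la$ by this map and add $\sum_{m>n}\kappa_mb_m[u]b_m[v]$. We obtain a form $\tilde q$ on $V$. The operator
\[
S(t,\kappa):V\to V'\times\C^n,\qquad u\mapsto\big(\tilde q(u,\cdot),\,(b_m[u])_{m\le n}\big),
\]
is Fredholm and analytic near $(t_0,\kappa_0)$. For $t>0$ and $\kappa>0$, it fails to be injective exactly when $(\theta,\la)\in\E_n$.

By Lyapunov--Schmidt reduction, the set where $S$ is not injective is locally the common zero set of the maximal minors of an analytic matrix. So it is a real analytic set. Its intersection with $\{t>0,\ \kappa>0\}$ accumulates at $(t_0,\kappa_0)$. By the curve selection lemma \cite{Lo}, this intersection contains a nonconstant arc. This contradicts Proposition \ref{P:isolated}. Since $[1,\Lambda]$ meets finitely many windows, the proof is complete. \qed

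\section{Counting the embedded eigenvalues}\label{6}
In this section $n^2\le\la<(n+1)^2$ and $\theta<\theta_n$, and we decrease $\theta_n$ when needed. By the previous section, the angles $\theta\ge\theta_n$ contribute $\OO(1)$ to the counting function in this window.

\subsection{Labels}\label{S:labels}
Set
\[
s_j(\theta,\la)=\log\frac{\rho\sqrt\la}{\mu_j}+\frac{\theta X_j}\pi,
\]
so that the argument of $J_{\nu_j}$ in \eqref{E:quant} is $\nu_je^{s_j}$. A pair $(\theta,\la)$ belongs to $\E$ if and only if there are positive integers $k_j$, which we call its \emph{labels}, such that
\begin{equation}\label{E:labels}
s_j(\theta,\la)=\sigma_{k_j}(\nu_j),\qquad 1\le j\le n+1.
\end{equation}

For $j=n+1$, \eqref{E:B1} gives $s_{n+1}\ge\sigma_1(\nu_{n+1})\ge c\,\theta^{2/3}$ with $c>0$. Since $s_{n+1}=\log(\sqrt\la/\mu_{n+1})+\OO(\theta)$, we get $\la>(n+\frac12)^2$. This is Theorem \ref{T:loc}\,(i).

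Next assume that $\la$ is bounded away from $\mu_{n+1}^2$. Since $sF'(s)=\sqrt{s^2-1}$, Taylor's formula and \eqref{E:Xest} give
\[
\frac{\nu_j}\pi F(e^{s_j})=\frac{F_j(\la)}\theta+\frac1\pi\sqrt{\la-\mu_j^2}\;X_j^0+\OO(\theta).
\]
By \eqref{E:X0}, the middle term on the right is $\delta_j(\la)-\frac14$. With \eqref{E:B2} we obtain \eqref{E:BS}. Simplicity follows from Theorem \ref{T:quant} and Lemma \ref{L:odd}.

We also need a continuous version of the labels. Let $Z(\nu,z)$ be $0$ for $z\le\nu$, equal to $k$ at $z=z_k(\nu)$, and affine in $z$ between these points. Put $Z_j(\theta,\la)=Z(\nu_j,\nu_je^{s_j})$. These functions are continuous, and \eqref{E:labels} means $Z_j=k_j$. By \eqref{E:B2} and the Lipschitz property of $F$, we have in the whole window
\begin{equation}\label{E:ZM}
\big|(Z_1,Z_2)-M\big|\le C_0,\qquad M(\theta,\la)=\theta^{-1}\big(F_1(\la),F_2(\la)\big).
\end{equation}

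For $\la>\mu_j^2$ we have $F_j'=\sqrt{\la-\mu_j^2}/(2\la)$. So $F_2'/F_1'$ is increasing for $\la>\frac94$, and
\[
F_2(\la)=\int_{9/4}^\la F_2'<\frac{F_2'(\la)}{F_1'(\la)}F_1(\la).
\]
Thus $W=F_1^2\,(F_2/F_1)'>0$, and $M$ is a diffeomorphism from $\{\theta>0,\ \la>\frac94\}$ onto its image. If $I\subset(\frac94,\infty)$ is a bounded interval, the image of $[\eps,\theta_n)\times I$ has area $\frac12\eps^{-2}\int_IW+\OO(1)$ and perimeter $\OO(\eps^{-1})$.

\subsection{Two labels determine the point}

\begin{lem}\label{L:unique}
For each $(k_1,k_2)$, the first two equations of \eqref{E:labels} have at most one solution with $\theta<\theta_n$ and $n^2\le\la<(n+1)^2$.
\end{lem}

\begin{proof}
Let $g_j=s_j-\sigma_{k_j}(\nu_j)$ for $j=1,2$. We have
\[
\dr_\la g_j=\frac1{2\la}-\frac{\theta}{2\pi\kappa}\,\dr_\kappa X_j .
\]
By \eqref{E:dX0} and \eqref{E:Xest}, $-\dr_\kappa X_2>-\dr_\kappa X_1>0$ when $\kappa$ and $\theta$ are small. When $\kappa$ is bounded away from $0$, the last term above is $\OO(\theta)$. So in the whole window
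\begin{equation}\label{E:dla}
\dr_\la g_1>0,\qquad \dr_\la g_2\ge(1-C\theta)\,\dr_\la g_1 .
\end{equation}
By \eqref{E:Xest} and \eqref{E:B3}, at any zero of $g_j$ in the closed window,
\begin{equation}\label{E:dth}
\theta\,\dr_\theta g_j=-\beta(s_j)+o(1)\qquad(\theta\to0),
\end{equation}
uniformly in $k_j$.

Since $s_1\ge\log2-\OO(\theta)$, the quantity \eqref{E:dth} is negative for $j=1$. So for fixed $\la$, the function $g_1(\cdot,\la)$ vanishes at most once, and then passes from positive to negative values. Hence the conditions $g_1(\theta,n^2)\le0<g_1(\theta,(n+1)^2)$ define an interval of angles. By \eqref{E:dla}, the zero set of $g_1$ is the graph of a $C^1$ function $\la(\theta)$ over this interval, with
\[
\theta\la'(\theta)=\frac{\beta(s_1)+o(1)}{\dr_\la g_1}.
\]
At a point of this graph where $g_2=0$, \eqref{E:dla} and \eqref{E:dth} give
\[
\theta\frac{d}{d\theta}\,g_2(\theta,\la(\theta))\ge\beta(s_1)-\beta(s_2)-o(1).
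\]
Here $s_2$ is positive and bounded, and $s_1=s_2+\log3+\OO(\theta)$. As $\beta$ is strictly increasing, the right-hand side is positive for small $\theta$. So $g_2$ vanishes at most once on the graph.
\end{proof}

This completes Theorem \ref{T:loc}\,(ii). Let now $I$ be a subinterval of the window. By Lemma \ref{L:unique} and \eqref{E:ZM}, the points of $\E$ in $[\eps,\theta_n)\times I$ give distinct lattice points within distance $C_0$ of the image of this set under $M$. Therefore
\begin{equation}\label{E:upper}
\#\{(\theta,\la)\in\E:\ \theta\ge\eps,\ \la\in I\}\le\frac1{2\eps^2}\int_IW+\OO(\eps^{-1}).
\end{equation}

\subsection{The first window}
Let $n=1$, so that \eqref{E:labels} consists of two equations. Let $I\subset(\frac94,4)$ be an interval. Take a lattice point $\mathbf k$ such that the closed disc of center $\mathbf k$ and radius $C_0$ lies in $M([\eps,\theta_1)\times I)$. By \eqref{E:ZM}, the continuous map
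\[
\xi\mapsto\mathbf k+\xi-(Z_1,Z_2)(M^{-1}\xi)
\]
sends this disc into itself. By Brouwer's theorem it has a fixed point $\xi$. Then $M^{-1}\xi$ is a point of $\E$ in $[\eps,\theta_1)\times I$ with labels $\mathbf k$. The number of such $\mathbf k$ is $\frac12\eps^{-2}\int_IW+\OO(\eps^{-1})$. So \eqref{E:upper} is an equality. Together with Theorem \ref{T:loc}\,(i) for $n=1,2$, this proves Theorem \ref{T:main}\,(ii) for $\Lambda\le\frac{25}4$.

We now prove \eqref{E:Airy}. Fix $k$. For small $\theta$, the function $s_2(\theta,\cdot)-\sigma_k(\nu_2)$ is increasing, negative at $\la=2$ and positive at $\la=3$. Its zero $\la(\theta)$ is continuous. By \eqref{E:B1} with $\nu_2=3\pi/(2\theta)$,
\[
\la(\theta)=\tfrac94\big(1+z_{\mathsf A}(k)(4\theta/3\pi)^{2/3}\big)+\OO(\theta).
\]
The continuous function $Z_1(\theta,\la(\theta))$ is equivalent to $F_1(\frac94)/\theta$ as $\theta\to0$. So it takes every large integer value $l$, at some angle $\theta^{(l)}\sim F_1(\frac94)/l$. Both equations \eqref{E:labels} hold there. The proof of Theorem \ref{T:loc} is complete. \qed

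\subsection{The higher windows}
Let $n\ge2$. To finish the proof of Theorem \ref{T:main}, we show that this window contributes $o(\eps^{-2})$. We use the third label. For $\la>\frac{25}4$ set
\[
\omega=\frac{F_1F_3'-F_3F_1'}{W}.
\]
This analytic function is not constant. Otherwise $F_3$ would be a linear combination of $F_1$ and $F_2$, which is impossible since only $F_3$ is singular at $\frac{25}4$.

Fix an integer $q_0\ge1$ and $\eta>0$. Remove from $[(n+\frac12)^2,(n+1)^2]$ finitely many intervals of total length at most $\eta$, so that the remaining compact set $I'$ avoids $(n+\frac12)^2$ and
\begin{equation}\label{E:irr}
q\,\omega(\la)\notin\mathbb Z\qquad\text{for }\la\in I'\text{ and }1\le q\le q_0 .
\end{equation}
By \eqref{E:upper}, the removed intervals contribute at most $C\eta\,\eps^{-2}+\OO(\eps^{-1})$.

Consider two points $(\theta,\la)$ and $(\theta',\la')$ of $\E$ with $\la,\la'\in I'$, whose labels satisfy $k_1'=k_1$ and $k_2'=k_2+q$ with $1\le q\le q_0$. By \eqref{E:ZM} and $W>0$, the quantities
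\[
A=\frac1{\theta'}-\frac1\theta,\qquad B=\frac{\la'-\la}\theta
\]
are bounded. The functions $\delta_j$ extend continuously to $\la=(n+1)^2$. Subtracting the relations \eqref{E:BS} for the two points, we thus get
\[
k_j'-k_j=AF_j(\la)+BF_j'(\la)+o(1),\qquad j=1,2,3,
\]
as $\theta\to0$. The first two relations give $A=-qF_1'/W+o(1)$ and $B=qF_1/W+o(1)$. The third then becomes $k_3'-k_3=q\,\omega(\la)+o(1)$. For small $\theta$ this contradicts \eqref{E:irr}.

Hence, with finitely many exceptions, points with $\la\in I'$ and the same $k_1$ have labels $k_2$ more than $q_0$ apart. Both labels are $\OO(\eps^{-1})$. By Lemma \ref{L:unique}, these points number at most $Cq_0^{-1}\eps^{-2}+\OO(\eps^{-1})$, where $C$ depends only on $n$. Since $\eta$ and $q_0$ are arbitrary, Theorem \ref{T:main} is proved. \qed

\section{The L-shaped guide}\label{7}

\subsection{Proof of Theorem \ref{T:L}}
We identify $\Omega_{\pi/4}$ with $\Omega=\{x>0,\ y>0,\ \min(x,y)<\pi\}$. It consists of the square $(0,\pi)^2$ and two arms. Let $u$ be a real eigenfunction with eigenvalue $\la\in[n^2,(n+1)^2)$, $n\ge1$. By Lemma \ref{L:odd}, $u(x,y)=u(y,x)$. For $x>\pi$,
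\[
u=\sum_{m>n}b_me^{-\kappa_m(x-\pi)}\phi_m(y),\qquad\sum_{m>n}m\,b_m^2<\infty.
\]

\emph{A linear system.} For $m>n$ define $U_m\in H_0^1(\Omega)$ as follows. It equals $\phi_m(y)\sinh(\kappa_mx)/\sinh(\kappa_m\pi)$ in the square, $\phi_m(y)e^{-\kappa_m(x-\pi)}$ for $x>\pi$, and $0$ for $y>\pi$. Let $\widetilde U_m(x,y)=U_m(y,x)$. Then
\[
u=\sum_{l>n}b_l\,(U_l+\widetilde U_l)+w
\]
in $H_0^1(\Omega)$, where $w$ is supported in the square and solves the Dirichlet eigenvalue equation there. In particular $w=0$ unless $\la$ is an integer.

Let $a(u,v)=\int_\Omega\nabla u\cdot\nabla v-\la uv$. Green's formula gives $a(w,U_m)=0$ and
\[
a(U_l,U_m)=\delta_{lm}\,\kappa_m(1+\coth\pi\kappa_m),\qquad a(\widetilde U_l,U_m)=-\frac{\phi_l'(\pi)\phi_m'(\pi)}{m^2+\kappa_l^2}.
\]
With $c_l=b_l\phi_l'(\pi)$, the equations $a(u,U_m)=0$ become
\begin{equation}\label{E:Lsys}
\tau_mc_m=\sum_{l>n}\frac{c_l}{m^2+l^2-\la},\qquad \tau_m=\frac{\pi\kappa_m(1+\coth\pi\kappa_m)}{2m^2}\ge\frac{\pi\kappa_m}{m^2}.
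\end{equation}
If $\la$ is not an integer, we also test against $\phi_1(y)\chi(x)$, extended by $0$ for $y>\pi$, where $\chi\in C_c^\infty(\R_+)$ and $\chi(\pi)=1$. The same computation gives
\begin{equation}\label{E:Lopen}
\sum_{l>n}\frac{c_l}{1+\kappa_l^2}=0 .
\end{equation}

\emph{A Schur test.} By \eqref{E:Lsys}, the sequence $\xi_m=\tau_m^{1/2}c_m$, which belongs to $\ell^2$, satisfies $K\xi=\xi$. Here $K$ is the symmetric matrix with positive entries
\[
K_{ml}=\frac{(\tau_m\tau_l)^{-1/2}}{m^2+l^2-\la},\qquad m,l>n .
\]
Let $e_l=l/\kappa_l$, so that $\tau_me_m\ge\pi/m$. The quotient $e_l/(m^2+\kappa_l^2)$ decreases with $l$. Comparing the sum with an integral in the variable $\sigma=\sqrt{l^2-\la}$, we get for $m>n$
\[
\sum_{l\ge n+2}\frac{e_l}{m^2+\kappa_l^2}\le\int_0^\infty\frac{d\sigma}{m^2+\sigma^2}=\frac\pi{2m},\qquad \frac{e_{n+1}}{m^2+\kappa_{n+1}^2}\le\frac1{m\kappa_{n+1}} .
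\]
By Schur's test, $\|K\|\le\frac12+\frac1{\pi\kappa_{n+1}}$, and the compression of $K$ to the indices $m,l\ge n+2$ has norm at most $\frac12$.

If $\la$ is an integer, then $\kappa_{n+1}\ge1$, so $\|K\|<1$ and $\xi=0$.

If $\la$ is not an integer, suppose that $\xi\ne0$. By the min-max principle, the spectrum of $K$ above $\frac12$ consists of at most one simple eigenvalue. So $1$ is simple and is the top of the spectrum. Since the entries of $K$ are positive, the sequence $(|\xi_m|)$ also maximizes the Rayleigh quotient, and therefore all $\xi_m$ have the same sign. This contradicts \eqref{E:Lopen}.

In both cases $u$ vanishes in an arm, hence everywhere. \qed

\subsection{Conclusion}
Theorem \ref{T:main} shows that eigenvalues above $4$ are rare, but it does not decide whether any exist. For small angles each of them would solve at least three of the equations \eqref{E:quant} with two unknowns, so we expect that there are none. We have also not determined the supremum of the exceptional angles. Theorem \ref{T:L} suggests asking whether it is smaller than $\frac\pi4$.

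\end{document}
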